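\documentclass[a4paper]{article}
\usepackage[hmargin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\newcommand{\RR}{\mathbb R}\newcommand{\CC}{\mathbb C}
\newcommand{\HH}{\mathbb H}\newcommand{\KK}{\mathbb K}
\newcommand{\fg}{\mathfrak g}\newcommand{\fh}{\mathfrak h}
\newcommand{\fk}{\mathfrak k}\newcommand{\fr}{\mathfrak r}
\newcommand{\fD}{\mathfrak D}\newcommand{\fso}{\mathfrak{so}}
\newcommand{\sh}{\widehat{\mathfrak s}}\newcommand{\gh}{\widehat\gamma}
\newcommand{\bo}{\mathbin{\bar\otimes}}
\DeclareMathOperator{\Herm}{Herm}\DeclareMathOperator{\Skew}{Skew}
\DeclareMathOperator{\End}{End}\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\stab}{stab}\DeclareMathOperator{\diag}{diag}

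\title{Lorentzian backgrounds with more than eight rigid supercharges\\ in three, four and six dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We classify the maximally supersymmetric filtered subdeformations of the $N$-extended Poincar\'e superalgebra with $R$-symmetry in dimensions three, four and (chiral) six, for every $N$ giving more than eight supercharges. We thereby determine the Lorentzian spacetimes on which all of these supercharges can be preserved. We compute the relevant Spencer cohomology, show that a class integrates to a deformation if and only if it satisfies a single quadratic equation, and solve that equation. In four dimensions with $N\geq3$, the spacetimes are Minkowski space, $AdS_4$, $\RR\times S^3$, $AdS_3\times\RR$, a conformally flat plane wave and, for even $N$, $AdS_2\times S^2$ with equal radii. In six dimensions they are again symmetric spaces, conformally flat unless $N=2$, while in three dimensions squashed geometries occur for every even $N$.
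\end{abstract}

\tableofcontents

\section{Introduction}

A field theory can keep all of its supercharges on a curved spacetime only if the Poincar\'e superalgebra deforms to a Lie superalgebra whose even part acts on that spacetime by isometries. Finding these spacetimes is the curved counterpart of Nahm's classification \cite{Nahm}, and is the first step in the Festuccia--Seiberg construction of rigid theories \cite{FS}. The problem can be posed without choosing an off-shell supergravity multiplet: Killing superalgebras are filtered subdeformations of the Poincar\'e superalgebra \cite{FOS1,FOS2}, and these are controlled by Spencer cohomology \cite{CK}. Beckett \cite{B} has developed this framework in the presence of $R$-symmetry, which is essential when there are many supercharges.

So far the maximally supersymmetric backgrounds have been classified one value of $N$ at a time. Complete lists are available in four dimensions for $N=1$ \cite{FS,dMFS4} and $N=2$ \cite{BIL}, and for minimal supersymmetry in five \cite{KNT,BF} and six \cite{dMFS6} dimensions. In three dimensions, de Medeiros and Figueroa-O'Farrill \cite{dMF} have recently computed the Spencer cohomology for all $N$ and classified the backgrounds for $N\leq2$; they also refer to a superspace treatment of $N=4$. All of these cases have at most eight supercharges. Beyond eight, the results known to us concern special classes of backgrounds, such as anti-de Sitter superspaces \cite{KLT}, vacua of on-shell supergravity \cite{CFS,LL} and semisimple half-BPS subalgebras of superconformal algebras \cite{DEGKS}, or the ten-dimensional theory \cite{dMF10}.

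Here we solve the problem for every Poincar\'e superalgebra in dimension $d\geq3$ which has more than eight supercharges and extends to a superconformal algebra. By \cite{Nahm}, these are
\begin{equation}\label{range}
d=3,\ N\geq5;\qquad d=4,\ N\geq3;\qquad d=6,\ (N,0)\text{ with }N\geq2 .
\end{equation}
They include the supersymmetry algebras of the three-dimensional $N=6$ and $N=8$ theories, of $N=4$ Yang--Mills theory and of the $(2,0)$ theory. We make no assumption of conformal flatness, semisimplicity or field equations.

The idea we take from \cite{B} is to work in the Spencer complex extended by the $R$-symmetry algebra, and to attach to a cocycle its \emph{envelope}, the algebra of Lorentz and $R$-symmetry transformations which any corresponding deformation must contain. The envelope has to preserve the cocycle; in superspace terms, this is the integrability condition for covariantly constant torsion \cite{KNT}. In general there are further obstructions. We show that in the range \eqref{range} they all vanish, by identifying them with relations among the components of the Dirac current. The $R$-symmetry part of the envelope is then large enough for the remaining equation to be solved for all $N$ at once.

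This work is organised as follows. Section~\ref{sec:bg} describes the three families of superalgebras by matrices over $\RR$, $\CC$ and $\HH$, as in \cite{KT}. Section~\ref{sec:def} computes the cohomology and treats integrability. Section~\ref{sec:solve} solves the quadratic equation and classifies the deformations (Theorem~\ref{thm:def}), and Section~\ref{sec:geom} identifies the spacetimes (Theorem~\ref{thm:geom}). The three-dimensional case of Proposition~\ref{prop:coh} is due to \cite{dMF}, and its four-dimensional case agrees with the dimension-one torsions of Howe's superspace \cite{Howe}. Many of the individual backgrounds are known, and we indicate their origin below. To our knowledge, the integrability criterion and the completeness of the lists are new.

\section{Background}\label{sec:bg}

\subsection{Poincar\'e superalgebras over the division algebras}

Let $\KK=\RR,\CC$ or $\HH$, and put $\delta=\dim_\RR\KK$ and $d=\delta+2$. We assume \eqref{range} throughout. We write $\Herm_n$, $\Herm_n^0$ and $\Skew_n$ for the Hermitian, traceless Hermitian and skew-Hermitian $n\times n$ matrices over $\KK$, and set $\langle a,b\rangle=\operatorname{Re}\tr(a^\dagger b)$ and $\{a,b\}=ab+ba$. The diagonal $2\times2$ matrix units are $e_{11},e_{22}$, and $\epsilon=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$.

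Minkowski space is $V=\Herm_2$ with $\eta(v,v)=-\det v$. Setting $\tilde v=\tr(v)1-v$, we have
\begin{equation}\label{cliff}
v\tilde w+w\tilde v=\tilde vw+\tilde wv=-2\eta(v,w).
\end{equation}
The spinor module $S$ is the real vector space of $2\times N$ matrices over $\KK$, with Dirac current $\kappa_s=\kappa(s,s)=ss^\dagger$. The Lorentz algebra $\fso(V)=\mathfrak{sl}_2(\KK)$ acts on the left, and the $R$-symmetry algebra $\fr=\Skew_N$ on the right. We write elements of $\sh_0=\fso(V)\oplus\fr$ as pairs $(L,r)$ with $\operatorname{Re}\tr L=0$, acting by
\[
t\mapsto Lt+tr\quad(t\in S),\qquad v\mapsto Lv+vL^\dagger\quad(v\in V).
\]
For $\KK=\CC$ we identify $(i,0)$ with $(0,i)$. The extended Poincar\'e superalgebra is $\sh=V\oplus S\oplus\sh_0$, with summands in degrees $-2,-1,0$.

Let $u\otimes m$ denote the operator $t\mapsto utm$ on $S$ and, for $\KK=\CC$, let $u\bo m$ denote $t\mapsto u\bar tm$. Using $\langle-,-\rangle$, we regard $\Phi\in\Lambda^2S^*$ as a skew operator on $S$. It decomposes as
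\begin{equation}\label{decomp}
\Phi=G+H\quad(\KK=\RR,\HH),\qquad\Phi=G+A\quad(\KK=\CC).
\end{equation}
Here $G\in\Herm_2\otimes\Skew_N$ and $H\in\Skew_2\otimes\Herm_N$, while $A$ is a sum of terms $f\bo Y$ in which one of $f,Y$ is symmetric and the other skew-symmetric. The action of $\sh_0$ on these terms is
\begin{equation}\label{act}
\begin{aligned}
(L,r)\cdot(u\otimes m)&=-(L^\dagger u+uL)\otimes m+u\otimes[m,r],\\
(L,r)\cdot(f\bo Y)&=-(L^\dagger f+f\bar L)\bo Y+f\bo(Yr+r^TY).
\end{aligned}
\end{equation}
Elements of $\Lambda^2S$ decompose in the same way, with $(L,r)\cdot(\tau\otimes D)=(L\tau+\tau L^\dagger)\otimes D+\tau\otimes[D,r]$.

\subsection{Filtered subdeformations and Spencer cocycles}

\begin{definition}[Maximally supersymmetric deformation]
A \emph{maximally supersymmetric deformation} is a filtered Lie superalgebra $\fg=\fg_{\bar0}\oplus S$ with associated graded superalgebra $V\oplus S\oplus\fh$, for some subalgebra $\fh\subseteq\sh_0$. Its \emph{background} is the locally homogeneous Lorentzian geometry defined by $(\fg_{\bar0},\fh)$ and the inner product $\eta$ on $\fg_{\bar0}/\fh=V$.
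\end{definition}

A Killing superalgebra with $\dim S$ Killing spinors is such a deformation \cite[\S3.3]{B}. We use two further facts from \cite[\S\S4.1--4.2]{B}; see also \cite{CK}.

First, every class in $\mathsf H^{2,2}=\mathsf H^{2,2}(\sh_-;\sh)$ is represented by a pair of maps $\beta:V\to\End S$ and $\gh=\gamma+\rho:\odot^2S\to\fso(V)\oplus\fr$ satisfying
\begin{gather}
2\kappa(s,\beta(v)s)+\gamma(s,s)v=0,\label{c1}\\
\beta(\kappa_s)s+\gh(s,s)s=0.\label{c2}
\end{gather}
Such a pair is a coboundary if and only if it equals $(\lambda,-\lambda\circ\kappa)$ for some $\lambda:V\to\fr$.

Second, a deformation $\fg$ determines an $\fh$-invariant class in $\mathsf H^{2,2}$. If $(\beta,\gh)$ represents it and we write $\fg_{\bar0}=V\oplus\fh$, then for some $\lambda:V\to\sh_0$,
\begin{equation}\label{br}
[v,s]=\beta(v)s+\lambda(v)s,\qquad[s,s]=\kappa_s+\gh(s,s)-\lambda(\kappa_s).
\end{equation}

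\section{Filtered subdeformations with maximal supersymmetry}\label{sec:def}

\subsection{The Spencer (2,2)-cohomology}

We begin with three families of cocycles. For $\Phi\in\Lambda^2S^*$, put
\begin{equation}\label{Phi}
\beta(v)t=v\Phi(t),\qquad\gh(s,s)=\big(-s\Phi(s)^\dagger,\ \Phi(s)^\dagger s-s^\dagger\Phi(s)\big).
\end{equation}
These expressions are modelled on the brackets of the superconformal algebra, and \eqref{c1} and \eqref{c2} follow by substitution. For $\KK=\RR$, view $\Omega\in\Lambda^4\RR^N$ as the symmetric operator $\Omega(z)_{ab}=\frac12\Omega_{abcd}z_{cd}$ on $\fr$, and put
\begin{equation}\label{Om}
\beta=0,\qquad\gh(s,s)=(0,-\Omega(s^T\epsilon s)).
\end{equation}
For $\KK=\HH$ and $T=\tau\otimes D\in\Skew_2\otimes\Herm_N\subseteq\Lambda^2S$, put
\begin{equation}\label{T}
\beta(v)t=\tau\tilde vtD,\qquad\gh(s,s)=\big(\tau\,\widetilde{sDs^\dagger},\,0\big),
\end{equation}
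and extend linearly in $T$. This satisfies \eqref{c1} by \eqref{cliff}; we examine \eqref{c2} in the proof below.

\begin{proposition}\label{prop:coh}
Formulae \eqref{Phi}--\eqref{T} give an equivariant isomorphism $\Lambda^2S^*\oplus W\cong\mathsf H^{2,2}$, where $W=\Lambda^4\RR^N$ if $\KK=\RR$, $W=\Skew_2\otimes\Herm^0_2$ if $\KK=\HH$ and $N=2$, and $W=0$ otherwise.
\end{proposition}

\begin{proof}
\emph{Cocycles with $\beta=0$.} These are the solutions of $\rho(s,s)s=0$, and they form a Lorentz module. Let $x,y$ be the rows of $s$. A solution of non-zero weight under the boost $\diag(1,-1)$ depends on only one row, say $x$. The other row of the equation then reads $y\rho(x,x)=0$, so the solution vanishes. Hence the simple Lie algebra $\fso(V)$ acts trivially, and $\rho$ factors through the Lorentz-invariant quadratic functions on $S$.

For $\HH$ there are no such functions. For $\RR$ and $\CC$ they are the entries of $s^T\epsilon s=x\wedge y$, and the equation becomes $x\rho(x\wedge y)=0$. Over $\RR$, this says that $\rho$ is given by a 4-form. Over $\CC$, write $\rho=\rho'-\rho'^\dagger$ with $\rho'$ complex-linear. The part antilinear in $y$ is $x\rho'(x\wedge y)^\dagger=0$, which is sesquilinear in $x$, so $\rho'=0$. Thus for $\KK\neq\RR$ a cocycle is determined by $\beta$.

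\emph{The first cocycle condition.} Equation \eqref{c1} has a solution $\gamma$ if and only if $\tilde v\beta(v)$ is a skew operator for all $v$. Take $e_0=1$ and an orthonormal basis $e_1,\dots,e_{d-1}$ of $\Herm_2^0$ with respect to $\eta$. The $e_i$ act on $S$ as anticommuting symmetric involutions. Writing $\beta(e_a)=e_aB_a$, the condition is that
\[
B_a,\qquad e_i(B_i-B_0),\qquad e_ie_j(B_j-B_i)
\]
are all skew. It is preserved by conjugating all $B_a$ by any $e_l$. We may therefore assume that the $B_a$ anticommute with $e_i$ for $i$ in a set $I$, and commute with the other $e_j$. For a skew $B$ of this kind, $e_iB$ is symmetric if $i\in I$, and $e_je_lB$ is symmetric if $j\neq l$ lie outside $I$. So $B_i=B_0$ for $i\in I$, and the $B_j$ with $j\notin I$ have a common value $B$. It follows that
\[
\beta(v)t=v\Phi(t)+\Phi'(\tilde vt),
\]
with $\Phi=\frac12(B_0+B)\in\Lambda^2S^*$ and $\Phi'=\frac12(B_0-B)\in\Lambda^2S$.

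\emph{The second cocycle condition.} Subtracting \eqref{Phi}, we may assume $\Phi=0$. By \eqref{cliff}, the part of $\Phi'$ in $\Herm_2\otimes\Skew_N$ is of the form \eqref{Phi} modulo a coboundary. The terms $\epsilon\otimes m$ over $\RR$ and $\epsilon\bo m$ over $\CC$ are also of the form \eqref{Phi}, because $\epsilon\bar{\tilde v}=v\epsilon$. This completes the real case.

What remains is spanned by the terms $f\bo Y$ with $f$ symmetric over $\CC$, and by the terms $\tau\otimes D$ over $\HH$. Those $\Phi'$ which extend to cocycles form a submodule, and $\rho$ depends equivariantly on $\Phi'$. These modules have no constituent in common with $\operatorname{Hom}(\odot^2S,\fr)$: over $\CC$ the summands of matching Lorentz type have opposite $\mathrm U(1)$ charge, and over $\HH$ they are three-forms of opposite duality. Hence $\rho=0$.

Over $\CC$ the module is irreducible. Equation \eqref{c1} gives $\gamma(s,s)=-(\bar sYs^\dagger)_{12}f\epsilon$. At $s=(1_2\ 0)$, the left-hand side of \eqref{c2} is then $f\,(0\ Y')$, where $Y'$ is the upper right $2\times(N-2)$ block of $Y$. This does not vanish in general, so the module contains no non-zero cocycles.

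Over $\HH$ there are two inequivalent irreducible summands, with $D$ scalar or traceless. For \eqref{T}, equation \eqref{c2} reads
\[
\tau\big(\widetilde{ss^\dagger}\,sD+\widetilde{sDs^\dagger}\,s\big)=0.
\]
At $s=(1_2\ 0)$, the first $2\times2$ block of the bracket is $D_{11}+D_{22}$ times the identity. This excludes scalar $D$, and also traceless $D$ if $N\geq3$. If $N=2$ and $D$ is traceless, the equation holds at $s=1$. It then holds for all invertible $s$ by equivariance and homogeneity, and so for all $s$.

\emph{Injectivity.} Suppose the cocycle of $(\Phi,\Omega,T)$ is a coboundary. Then $T=0$, since its Lorentz type occurs neither in $\Lambda^2S^*$ nor in $V^*\otimes\fr$. Both $\Phi$ and $e_1\Phi$ lie in $\fr$ and so commute with $e_2$. Hence $\Phi=0$, and then $\Omega=0$.
\end{proof}

From now on $\phi$ denotes a triple $(\Phi,\Omega,T)$ as in the proposition, with absent entries set to zero, and $(\beta,\gh)$ denotes the corresponding cocycle. Its stabiliser in $\sh_0$ is $\stab\phi$. Following \cite[\S4.5]{B}, the \emph{envelope} of $\phi$ is $\fh_\phi=\gh(\fD)$, where $\fD=\ker\kappa\subseteq\odot^2S$. We say that $\phi$ satisfies the \emph{envelope equation} if
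\begin{equation}\label{env}
\fh_\phi\cdot\phi=0.
\end{equation}

\subsection{Integrability}

The obstructions to integration turn out to be relations among the components of $\kappa$, so we determine these first.

\begin{lemma}\label{lem:rel}
\begin{enumerate}
\item If $\ell:V\to\End S$ is linear and $\ell(\kappa_s)s=0$ for all $s$, then $\ell=0$.
\item If $\Theta:S\to V$ is quadratic and $\eta(\Theta(s),\kappa_s)=0$ for all $s$, then $\Theta(s)=\theta\cdot\kappa_s+sDs^\dagger$ with $\theta\in\fso(V)$. Here $D=0$ if $N\geq3$, and $D\in\Herm_2^0$ if $N=2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $x,y$ be the rows of $s$.

For (1), setting $y=0$ shows that $\ell(e_{11})$ kills spinors with zero second row. Given $y$, choose $x\neq0$ with $yx^\dagger=0$. The terms linear in $y$ then show that $\ell(e_{11})$ kills $\binom0y$. So $\ell(e_{11})=0$, and $\ell=0$ by Lorentz covariance.

For (2), write the relation as $|x|^2\Theta_1+\langle yx^\dagger,\Theta_2\rangle+|y|^2\Theta_3=0$, and decompose it by boost weight, that is, by bidegree in $(x,y)$. In bidegree $(4,0)$ there is no non-zero relation. In bidegree $(3,1)$ we have $\Theta_3=0$ and $\Theta_1=\langle y,Px\rangle$ with $P$ real-linear, and the relation is $|x|^2Px=-\Theta_2(x)x$. Thus $Px=p(x)x$ with $p(x)\in\KK$. Additivity gives $p(x)=p(x+x')=p(x')$ whenever $x,x'$ are $\KK$-independent, so $p$ is constant, as $N\geq2$. The relation is therefore of the form $\theta\cdot\kappa_s$. The bidegrees $(1,3)$ and $(0,4)$ are treated in the same way.

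Modulo the relations $\theta\cdot\kappa_s$, the Lorentz algebra thus acts trivially. By complete reducibility we may assume that $\Theta$ is Lorentz-equivariant, so that $\Theta(s)=sDs^\dagger$ with $D$ Hermitian. Taking $s$ with orthonormal rows shows that $D$ has zero trace on every two-dimensional subspace of $\KK^N$, which gives the claim.
\end{proof}

Given $\phi$, define
\[
b=(\kappa,\gh):\odot^2S\to V\oplus\sh_0,\qquad\pi(v,x)=\beta(v)+x\in\End S,\qquad X=\pi\circ b.
\]
Endomorphisms of $S$ act on $\odot^2S$ as derivations. For $Z,Z'\in\odot^2S$, put
\[
E(Z,Z')=b(X(Z)\cdot Z')+b(X(Z')\cdot Z).
\]

\begin{proposition}[Integration]\label{prop:int}
\begin{enumerate}
\item A maximally supersymmetric deformation is determined up to isomorphism by its class $\phi$ and by $\fh$, and $\fh_\phi\subseteq\fh\subseteq\stab\phi$.
\item If $\phi$ satisfies \eqref{env} and $E=0$, then every subalgebra $\fh$ with $\fh_\phi\subseteq\fh\subseteq\stab\phi$ belongs to a deformation $\fg(\phi,\fh)$ with class $\phi$.
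\item Suppose $\phi$ satisfies \eqref{env}. If $N\geq3$, then $E=0$. If $N=2$, then $E$ is linearly and equivariantly identified with an element $\xi\in\Herm^0_2\otimes\fh_\phi$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) The inclusions follow from \eqref{br} and the invariance of the class. The map $v+h\mapsto(v,\lambda(v)+h)$ identifies $\fg_{\bar0}$ with $b(\odot^2S)+\fh$. The odd bracket becomes $b$, and the action on $S$ becomes $\pi$. Since $\fg_{\bar0}=[S,S]+\fh$, the Jacobi identity determines the remaining brackets.

(2) Let $\fg_{\bar0}=b(\odot^2S)$, and define
\[
[s,s']=b(s,s'),\qquad[y,s]=\pi(y)s,\qquad[y,b(Z)]=b(\pi(y)\cdot Z).
\]
The last bracket is skew because $E=0$, and is therefore well defined. The Jacobi identity for three odd elements is \eqref{c2}, and for two odd elements it holds by definition.

For one odd element we must show that $\pi$ is a homomorphism, that is, that
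\[
U(Z,Z')=[X(Z),X(Z')]-X(X(Z)\cdot Z')
\]
vanishes. The map $U$ is skew, and $U(Z,-)$ is the result of acting with $X(Z)\in\mathfrak{gl}(S)$ on the tensor $X$. It therefore vanishes for $Z\in\fD$, by \eqref{env}. So $U(Z,Z')=\Xi(\kappa(Z),\kappa(Z'))$ for some skew map $\Xi$. Equation \eqref{c2} says that $X(s,s)s=0$, which is a $\mathrm{GL}(S)$-invariant linear condition on $X$. Hence $\Xi(v,\kappa_s)s=0$, and $\Xi=0$ by Lemma~\ref{lem:rel}(1).

The even Jacobi identity now follows, because the adjoint action on $b(\odot^2S)$ is induced by the representation $\pi$. As $\fg_{\bar0}\cap\sh_0=\fh_\phi$ and $\kappa$ is surjective, this is $\fg(\phi,\fh_\phi)$. A larger $\fh$ acts on it by derivations extending the adjoint action of $\fh_\phi$, so we may replace $\fg_{\bar0}$ by $\fg_{\bar0}+\fh$.

(3) By \eqref{c1},
\begin{equation}\label{tors}
\kappa(\pi(v,x)\cdot Z)=x\cdot\kappa(Z)-\gamma(Z)\cdot v.
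\end{equation}
So the $V$-component of $E$ vanishes, and $E$ takes values in $\fh_\phi$. For $Z,Z'\in\fD$, equation \eqref{env} gives $b(X(Z)\cdot Z')=[\gh(Z),\gh(Z')]$, so $E(Z,Z')=0$. We can therefore write
\[
E(Z,Z')=\eta(\Theta(Z),\kappa(Z'))+\eta(\Theta(Z'),\kappa(Z))
\]
for some $\Theta:\odot^2S\to V\otimes\fh_\phi$. By \eqref{c2}, $E(s\otimes s,s\otimes s)=0$, so each component of $\Theta$ is as in Lemma~\ref{lem:rel}(2). The terms $\theta\cdot\kappa$ do not contribute to $E$, and the terms $sDs^\dagger$ define $\xi$.
\end{proof}

\subsection{Unpacking the envelope equation}

We identify $\odot^2S$ with the symmetric operators on $S$ by $Z\leftrightarrow\sum_\alpha Zs_\alpha\otimes s_\alpha$, where $(s_\alpha)$ is an orthonormal real basis. Then
\[
\sum s_\alpha ms_\alpha^\dagger=\delta\operatorname{Tr}(m)1,\qquad\sum s_\alpha^\dagger ms_\alpha=\delta\operatorname{Tr}(m)1,
\]
where $\operatorname{Tr}=\tr$ over $\CC$ and $\operatorname{Tr}=\operatorname{Re}\tr$ otherwise. Over $\CC$ we also have $\sum s_\alpha ms_\alpha^T=0$. We suppress the overall factor $\delta$.

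The symmetric operators are spanned by the $k\otimes y$ with $k,y$ Hermitian, together with the following:
\begin{itemize}
\item over $\RR$ and $\HH$, the $q\otimes z$ with $q,z$ skew-Hermitian;
\item over $\CC$, the $a\bo w$ with $a,w$ both symmetric or both skew-symmetric.
\end{itemize}
We have $\kappa(k\otimes y)=\tr(y)k$, and $\kappa$ vanishes on the other generators. So $\fD$ is spanned by the latter and by the $k\otimes y$ with $y$ traceless.

Subscripts denote contraction with the first tensor factor and superscripts contraction with the second. Thus for $G=\sum u\otimes J$ we put $G_k=\sum\langle k,u\rangle J$ and $G^z=\sum\langle z,J\rangle u$, and similarly for $H$ and $T$. For $A=\sum f\bo Y$ we put $A_a=\sum\tr(a^\dagger f)Y$ and $A^w=\sum\tr(w^\dagger Y)f$. Over $\CC$, $H^y$ stands for $\sum\tr(yJ)u\in\Skew_2$. Over $\RR$ we write $H=\epsilon\otimes C$ and $\mathcal R(z)=\{C,z\}+\Omega(z)$. Substituting in \eqref{Phi}--\eqref{T} gives
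\begin{align}
\gh(k\otimes y)&=\big(kH^y+T^y\tilde k,\ -\{G_k,y\}\big),\label{g1}\\
\gh(\epsilon\otimes z)&=\big(-\epsilon G^z,\ 2\mathcal R(z)\big)&&(\KK=\RR),\label{gR}\\
\gh(a\bo w)&=\big(-a(A^w)^\dagger,\ A_a^\dagger w-w^\dagger A_a\big)&&(\KK=\CC),\label{gC}\\
\gh(q\otimes z)&=\big(-qG^z,\ \{H_q,z\}\big)&&(\KK=\HH).\label{gH}
\end{align}
Equation \eqref{env} says that these elements, with $y$ traceless, annihilate each of $G,H,A,\Omega,T$ separately. By \eqref{act},
\begin{equation}\label{actG}
((L,r)\cdot G)_k=[G_k,r]-G_{Lk+kL^\dagger},
\end{equation}
and likewise for $H_q$. Let $\mathcal G=\{G_k:k\in\Herm_2\}\subseteq\fr$.

\begin{lemma}\label{lem:sq}
If $\phi$ satisfies \eqref{env}, then $G_k^2$ is a real scalar for every $k$. In particular, every non-zero element of $\mathcal G$ is a multiple of a complex structure. Over $\HH$, each $H_q^2$ is also a real scalar.
\end{lemma}

\begin{proof}
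The element \eqref{g1} annihilates $k\in V$. So \eqref{actG} gives $0=[G_k,\{G_k,y\}]=[G_k^2,y]$ for all $y\in\Herm_N^0$. In the same way, \eqref{gH} gives $[H_q^2,z]=0$ for all $z\in\Skew_N$.
\end{proof}

\section{Solutions of the envelope equation}\label{sec:solve}

In this section $J$ always denotes an element of $\fr$ with $J^2=-1$, and $u$ an element of $\Herm_2$.

\subsection{Three dimensions}

Let $\omega_J$ be the 4-form with $\omega_J(z)=JzJ+\frac12\langle J,z\rangle J$, which is half the square of the K\"ahler form. It acts as the identity on $\mathfrak u(n)^\perp\subseteq\fso(N)$, where $N=2n$. It is the only 4-form which does so. Indeed, a 4-form annihilating $\mathfrak u(n)^\perp$ vanishes whenever two of its arguments have the same type, $(1,0)$ or $(0,1)$, and is therefore zero.

The groups $\mathrm{Sp}(n)\mathrm{Sp}(1)$ with $n\geq2$, $G_2$ and $\mathrm{Spin}(7)$ each preserve a unique 4-form up to scale. It acts by a non-zero scalar on the orthogonal complement of the Lie algebra of the group \cite{Sal}, and we normalise that scalar to be $1$. We call a 4-form on a Euclidean space \emph{special} if it is one of these three, or some $\omega_J$, or zero, or if the space is four-dimensional.

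\begin{proposition}\label{prop:R}
For $\KK=\RR$, the solutions of \eqref{env} are as follows.
\begin{itemize}
\item[(R1)] $G=u\otimes J\neq0$, $C=c1$ and $\Omega=-2c\,\omega_J$, with $c\in\RR$.
\item[(R2)] $G=0$, $C=0$, and $\Omega$ is a sum of decomposable forms on mutually orthogonal 4-planes.
\item[(R3)] $G=0$, and there is an orthogonal splitting $\RR^N=F_+\oplus F_-$, possibly with a zero summand, such that $C=\pm c\neq0$ on $F_\pm$ and $\Omega=-2c(\Omega_+-\Omega_-)$, with $\Omega_\pm$ a special form on $F_\pm$.
\end{itemize}
\end{proposition}

\begin{proof}
The Lorentz algebra acts trivially on $C$ and $\Omega$.

Suppose $G\neq0$. Then some $G_k$ is a complex structure $J$, and $N=2n\geq6$. The elements $\{J,y\}$ with $y$ traceless span $\mathfrak{su}(n)$. By \eqref{g1}, $C$ commutes with them, so $C=c1$. Then $H^y=0$, so $\mathcal G$ also commutes with $\mathfrak{su}(n)$, and $G=u\otimes J$. The Lorentz part of \eqref{gR} is a multiple of $\epsilon u$, which annihilates $u$. Hence $\mathcal R$ takes values in $\mathfrak u(n)$. Since $\mathcal R$ is symmetric, this means that $\Omega=-2c$ on $\mathfrak u(n)^\perp$, so $\Omega=-2c\,\omega_J$. Conversely, in case (R1) the envelope lies in $\RR\epsilon u\oplus\mathfrak u(n)$, which annihilates $\phi$.

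Suppose $G=0$. The equation now says that the image of $\mathcal R$ annihilates $C$ and $\Omega$. Let $x,x'$ be eigenvectors of $C$ with eigenvalues $c\neq c'$. Then $x\wedge x'$ is orthogonal to the image of $\mathcal R$, so
\[
\Omega(x\wedge x')=-(c+c')\,x\wedge x'.
\]
Pairing with $x\wedge x'$ gives $c+c'=0$, and then $\Omega(x\wedge x')=0$. So $C$ has at most two eigenvalues, and if it has two then they are opposite and $\Omega$ is a sum of forms on the two eigenspaces. The equation decouples over the eigenspaces, so it remains to treat $C=c1$ in arbitrary dimension.

If $c=0$, the equation is $\Omega(z)\cdot\Omega=0$ for all $z$. By Nagy's theorem \cite{Nagy}, its solutions on a Euclidean space are exactly the forms in (R2).

If $c\neq0$, let $\fk$ be the Lie algebra of the stabiliser of $\Omega$. The equation says that $\Omega=-2c$ on $\fk^\perp$. No non-zero $x\wedge x'$ can then lie in $\fk^\perp$, so the stabiliser is transitive on the unit sphere. By the Montgomery--Samelson--Borel classification \cite[7.13]{Besse}, its identity component is the full rotation group, a subgroup of some $\mathrm U(n)$, $\mathrm{Sp}(n)\mathrm{Sp}(1)$, $G_2$, $\mathrm{Spin}(7)$, or $\mathrm{Spin}(9)$ acting on $\RR^{16}$. In the first case $\Omega=0$ or the dimension is four. In the second, $\Omega=-2c\,\omega_J$ by uniqueness. The last group preserves no non-zero 4-form \cite{Sal}, so it does not occur. Thus $-\Omega/2c$ is special. Conversely, special forms solve the equation by their normalisation.
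\end{proof}

\begin{remark}
The condition that $C^2$ be scalar appears in \cite{KLT}. The special forms correspond to the superalgebras $\mathfrak{osp}(n|2)$, $\mathfrak{su}(1,1|n)$, $\mathfrak{osp}(4^*|2n)$, $D(2,1;\alpha)$, $G(3)$ and $F(4)$ familiar from two-dimensional superconformal symmetry \cite{FL}. Case (R2) gives the mass-deformed Poincar\'e superalgebras \cite{Nahm,LM}.
\end{remark}

\subsection{Four dimensions}

\begin{proposition}\label{prop:C}
For $\KK=\CC$, the solutions of \eqref{env} are as follows.
\begin{itemize}
\item[(C1)] $\Phi=u\otimes J$.
\item[(C2)] $\Phi=c\,\epsilon\bo M$, with $c\in\RR$ and $M$ symmetric and unitary.
\item[(C3)] $\Phi=f\bo Y$, with $f$ symmetric and $Y$ skew-symmetric and unitary. Here $N$ is even.
\end{itemize}
\end{proposition}

\begin{proof}
By \eqref{act}, $((L,r)\cdot A)_{a'}=A_{a'}r+r^TA_{a'}-A_{La'+a'L^T}$. Substitute \eqref{gC} and take the part which is complex-linear in $w$. With $P=A_{a'}A_a^\dagger$, we obtain
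\begin{align*}
Pw&=wP^T&&\text{if $a,a'$ are both symmetric or both skew-symmetric,}\\
Pw&=-wP^T&&\text{if $a=\epsilon$ and $a'$ is symmetric,}
\end{align*}
for all $w$ with the same symmetry as $a$. In the first case $P$ is a scalar. In the second, $P$ acts trivially on $\Lambda^2\CC^N$, so $P=0$ because $N\geq3$. In particular, each non-zero $A_a$ with $a$ symmetric or skew-symmetric is a multiple of a unitary matrix.

If $A_\epsilon\neq0$, it is invertible, so $A_{a'}=0$ for all symmetric $a'$. Thus $A=c\,\epsilon\bo M$. The elements \eqref{gC} with $a,w$ symmetric then span $\fso(V)$, which forces $G=0$. Those with $a,w$ skew-symmetric span the real orthogonal algebra preserving $M$, so (C2) is a solution.

If $A_\epsilon=0$ and $A\neq0$, then all $A_{a'}$ are proportional, so $A=f\bo Y$ as in (C3). The elements \eqref{gC} with $a,w$ symmetric span the stabiliser $\mathfrak{sp}(N/2)\subseteq\fr$ of $Y$, which forces $G=u\otimes i$. If $u\neq0$, the elements \eqref{g1} with $y$ traceless would then span $\mathfrak{su}(N)$, which does not preserve $Y$ for $N\geq4$. So $G=0$. The remaining elements \eqref{gC} are $(\mu\,\epsilon\bar f,0)$ with $\mu\in\CC$. They annihilate $f$, so (C3) is a solution.

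Finally, let $A=0$, and suppose $\dim\mathcal G\geq2$. By Lemma~\ref{lem:sq}, $\mathcal G$ contains anticommuting complex structures $G_k$ and $G_{k'}$. Then $N=2n$ with $n\geq2$, and the traceless Hermitian $y$ commuting with both form a space of dimension $n^2-1$. For such $y$, equations \eqref{g1} and \eqref{actG} give
\[
4G_{k'}G_ky=[G_{k'},\{G_k,y\}]\in\mathcal G.
\]
These elements are independent of $G_k$ and $G_{k'}$, so $\dim\mathcal G\geq n^2+1\geq5$. This contradicts $\dim\mathcal G\leq\dim V=4$. Hence $G=u\otimes J$. Conversely, for such $G$ the element \eqref{g1} is $(\tr(yJ)ku,\,-\langle k,u\rangle\{J,y\})$, which annihilates both $u$ and $J$ because $\tr(yJ)$ is imaginary.
\end{proof}

\subsection{Six dimensions}

We need some facts about quaternionic $2\times2$ matrices. Under $\mathrm{SL}_2(\HH)$, a Hermitian matrix of rank one is congruent to $\pm e_{11}$. A non-zero skew-Hermitian matrix is congruent to a real multiple of $\epsilon$ if it is invertible, and to $ie_{11}$ otherwise.

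\begin{lemma}\label{lem:mat}
Let $\KK=\HH$, let $u,u'\in\Herm_2$ with $u\neq0$, and let $p,\tau,\tau'\in\Skew_2$.
\begin{enumerate}
\item If $uqu'=u'qu$ for all $q\in\Skew_2$, then $u'\in\RR u$.
\item If $\tau\neq0$ and $\tau k\tau'=\tau'k\tau$ for all $k\in\Herm_2$, then $\tau'\in\RR\tau$.
\item Suppose $qu\tau=\tau uq$ for all $q\in\Skew_2$. If $u$ is invertible then $\tau=0$. If $u=e_{11}$, the condition holds exactly when $\tau\in(\operatorname{Im}\HH)e_{22}$.
\item $p\tau k=k\tau p$ for all $k\in\Herm_2$ if and only if $p\tau\in\RR1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $mq=\pm qm^\dagger$, with a fixed sign, for all skew-Hermitian $q$ or for all Hermitian $q$. Then $m$ commutes with all products $qq'^{-1}$. These generate the full matrix algebra, so $m$ is a real scalar, and it is zero if the sign is negative. Taking $m=u^{-1}u'$, $\tau^{-1}\tau'$, $\tau u$ and $p\tau$ proves (4) and the invertible cases of (1)--(3).

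For $u=e_{11}$, the $(1,2)$ entry in (1) gives $u'_{12}=u'_{22}=0$. The $(2,1)$ entry in (3) gives $\tau_{11}=\tau_{21}=0$, and the converse is immediate. For $\tau=ie_{11}$, the $(1,2)$ entry in (2) gives $\tau'_{12}=\tau'_{22}=0$, and the $(1,1)$ entry gives $\tau'_{11}\in\RR i$.
\end{proof}

\begin{proposition}\label{prop:H}
For $\KK=\HH$, the solutions of \eqref{env} are as follows, where $p,\tau\in\Skew_2$ and $D\in\Herm_N$ satisfies $D^2=1$.
\begin{itemize}
\item[(H1)] $\Phi=u\otimes J$ and $T=0$.
\item[(H2)] $\Phi=p\otimes D$ and $T=0$.
\item[(H3)] $N=2$, $\Phi=p\otimes D$ and $T=\tau\otimes D$, with $D$ traceless and $p\tau\in\RR1$.
\item[(H4)] $N=2$ and, after a Lorentz transformation, $\Phi=e_{11}\otimes J$ and one of the following holds:
\begin{itemize}
\item[(a)] $T=xe_{22}\otimes D$, where $x\in\operatorname{Im}\HH$ and $D$ anticommutes with $J$;
\item[(b)] $T^y=\sigma(\{J,y\})e_{22}$, where $\sigma$ is a Lie algebra isomorphism from $\{J,\Herm_2^0\}\cong\mathfrak{su}(2)$ to $\operatorname{Im}\HH$.
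\end{itemize}
\end{itemize}
\end{proposition}

\begin{proof}
Suppose first that $H\neq0$. By Lemma~\ref{lem:sq} we can choose $D=H_q$ with $D^2=1$. Let $\fk\cong\mathfrak{sp}(n)\oplus\mathfrak{sp}(N-n)$ be its centraliser in $\fr$. If $z\perp\mathcal G$, then \eqref{gH} equals $(0,2Dz_\fk)$, where $z_\fk$ is the orthogonal projection of $z$ to $\fk$. These projections fill the orthogonal complement $\fk'$ of $\fk\cap\mathcal G$ in $\fk$. Hence $D\fk'$ commutes with $\mathcal G$.

If $\fk\cap\mathcal G$ contained a complex structure $J$, then $\fk'$ would commute with $J$. Every element of $\fk$ anticommuting with $J$ would then be orthogonal to $\fk'$, and so would lie in $\mathcal G$. In a basis with $D$ diagonal and $J=i$, the singular matrix $\diag(j,0,\dots,0)$ is such an element, contradicting Lemma~\ref{lem:sq}. So $\fk'=\fk$, and $G=0$ because $\fk$ has trivial centraliser in $\fr$.

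Now $\fk\subseteq\stab\phi$, so every $H_{q'}$ lies in the span of $1$ and $D$. As each has scalar square, $H=p\otimes D$. Similarly $T=\tau\otimes D$, with $\tau=0$ unless $N=2$ and $D$ is traceless.

If instead $G=H=0$ and $T\neq0$, then \eqref{g1} gives $T^y\tilde kT^{y'}=T^{y'}\tilde kT^y$ for all $k,y,y'$. By Lemma~\ref{lem:mat}(2), $T=\tau\otimes D$, and we are in the same situation with $p=0$.

In both cases the elements \eqref{gH} lie in $\fk$, and \eqref{g1} is $\langle y,D\rangle(kp+\tau\tilde k,0)$. The latter annihilates $p$ and $\tau$ if and only if $p\tau\tilde k=\tilde k\tau p$ and $kp\tau=\tau pk$. By Lemma~\ref{lem:mat}(4), this gives exactly (H2) and (H3).

It remains to treat $H=0$ and $G\neq0$. Now \eqref{gH} is the Lorentz transformation $-qG^z$, and it must annihilate every $G^{z'}$ and every $T^y$. By Lemma~\ref{lem:mat}(1), $G=u\otimes J$. If $T=0$, the elements \eqref{g1} lie in $\fr$ and commute with $J$, which gives (H1).

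If $T\neq0$, then $N=2$. By Lemma~\ref{lem:mat}(3) we may take $u=e_{11}$ and $T^y=\chi(y)e_{22}$, with $\chi:\Herm_2^0\to\operatorname{Im}\HH$ linear. The element \eqref{g1} is $(T^y\tilde k,\,-k_{11}\{J,y\})$. It annihilates $G$, and it annihilates $T$ for all $k,y$ if and only if
\begin{equation}\label{hom}
[\chi(y),\chi(y')]=\chi([\{J,y\},y'])\qquad\text{for all }y,y'\in\Herm_2^0.
\end{equation}
Split $\Herm^0_2=Y_+\oplus Y_-$ into the parts commuting and anticommuting with $J$, of dimensions three and two. The map $\{J,-\}$ kills $Y_-$ and identifies $Y_+$ with $\mathfrak{su}(2)$, which commutes with $Y_-$. So \eqref{hom} says that $\chi=\sigma\circ\{J,-\}$ on $Y_+$ for a homomorphism $\sigma$, and that $\chi(Y_-)$ commutes with the image of $\chi$. If $\sigma=0$, then $\chi(Y_-)$ is a line, which is (a). Otherwise $\sigma$ is an isomorphism and $\chi(Y_-)=0$, which is (b).
\end{proof}

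\subsection{Classification of the deformations}

\begin{theorem}[Classification of maximally supersymmetric deformations]\label{thm:def}
In the range \eqref{range}, a class $\phi\in\mathsf H^{2,2}$ integrates to a maximally supersymmetric deformation if and only if it satisfies the envelope equation. Up to isomorphism, the deformations are the superalgebras $\fg(\phi,\fh)$, where $\phi$ is as in Proposition~\ref{prop:R}, \ref{prop:C} or \ref{prop:H} and $\fh$ is any subalgebra with $\fh_\phi\subseteq\fh\subseteq\stab\phi$.
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:int}, it only remains to show that $E=0$ for the solutions with $\KK=\HH$ and $N=2$.

A solution of type (H1) or (H2) extends to $N=3$ on replacing $J$ by $J\oplus i$ or $D$ by $D\oplus1$. Its tensor $E$ is the restriction of the tensor for $N=3$ to spinors with zero last column, and so vanishes.

In case (H3) with $p$ or $\tau$ invertible, we may take both to be real multiples of $\epsilon$. Then $\stab\phi\cong\mathfrak{sl}_2(\RR)\oplus\mathfrak{sp}(1)^{\oplus3}$, and $\xi$ is an invariant element of $\Herm_2^0\otimes\stab\phi$. As a module, $\Herm^0_2\cong\RR\oplus\HH$ has no constituent in common with the adjoint representation. Hence $\xi=0$.

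In case (H3) with $p$ and $\tau$ singular we have $p\tau=0$, so we may take $p=aie_{11}$ and $\tau=a'ie_{22}$ with $a,a'\in\RR$. In this case and in (H4), the boost $\diag(e^{-t/2},e^{t/2})$ multiplies $\phi$ by $e^t$. Since $\xi$ is quadratic in $\phi$, the boost multiplies it by $e^{2t}$. Its only eigenvalues on $\Herm_2^0\otimes\sh_0$ are $1$ and $e^{\pm t}$, so again $\xi=0$.
\end{proof}

\section{Maximally supersymmetric Lorentzian backgrounds}\label{sec:geom}

\subsection{Connections and curvature}

Enlarging $\fh$ does not change the local geometry, so we take $\fh=\stab\phi$. Let $\Lambda(v,x)$ be the $\fso(V)$-component of $x$, for $(v,x)\in\fg_{\bar0}\subseteq V\oplus\sh_0$. By \eqref{tors}, $\Lambda$ is torsion-free, so it is the Nomizu map of the Levi-Civita connection. The curvature is therefore \cite[Ch.~X]{KN}
\begin{equation}\label{curv}
R(y,y')=[\Lambda y,\Lambda y']-\Lambda[y,y'].
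\end{equation}
By \eqref{cliff}, constant sectional curvature $K$ corresponds to $R(v,w)=\frac K4(w\tilde v-v\tilde w)$.

Suppose $\fh$ has an invariant complement $\{m(v)\}_{v\in V}$ on which $\Lambda$ vanishes. Then $(\fg_{\bar0},\fh)$ is a symmetric pair, and
\begin{equation}\label{sym}
R(v,w)=-[\pi m(v),\pi m(w)]_{\fso(V)}.
\end{equation}
Setting $y=1$ in \eqref{g1} shows that $\gh(\odot^2S)\subseteq\stab\phi$ in all cases except possibly (H4), and (R1) with $c\neq0$. Outside these two cases we may take $m(v)=(v,0)$, so that $\pi m=\beta$.

We write $CW(\mu_1,\dots,\mu_{d-2})$ for the Cahen--Wallach space with metric
\[
-2\,dx^+dx^--\textstyle\sum_i\mu_i^2x_i^2\,(dx^-)^2+\sum_idx_i^2,
\]
and $CW_d$ for the conformally flat one with all $\mu_i=1$. For $\KK=\RR$, $u\neq0$ and $c\neq0$, we write $\mathcal W(u,c)$ for the background of (R1). The proof below shows that it is naturally reductive and does not depend on $N$, with
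\begin{equation}\label{W}
\Lambda m(v)=c\,v\epsilon,\qquad R(v,w)=[vu,wu]-c^2[v\epsilon,w\epsilon]
\end{equation}
for a suitable invariant complement $m(V)$.

\subsection{Classification theorem}

\begin{theorem}[Classification of backgrounds]\label{thm:geom}
In the range \eqref{range}, the backgrounds of the maximally supersymmetric deformations are, up to local isometry, exactly the following. Radii are arbitrary unless stated otherwise.
\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{c|p{5.6cm}|p{7.4cm}}
$d$&for every $N$&additional backgrounds\\\hline
$3$&$\RR^{1,2}$, $AdS_3$&$N$ even: $\RR\times S^2$, $AdS_2\times\RR$, $CW_3$, $\mathcal W(u,c)$\\\hline
$4$&$\RR^{1,3}$, $AdS_4$, $\RR\times S^3$, $AdS_3\times\RR$, $CW_4$&$N$ even: $AdS_2\times S^2$ with equal radii\\\hline
$6$&$\RR^{1,5}$, $\RR\times S^5$, $AdS_5\times\RR$, $CW_6$, $AdS_3\times S^3$ with equal radii&$N=2$: $AdS_3\times S^3$, $AdS_3\times\RR^3$, $\RR^{1,2}\times S^3$, $CW(\mu,\mu,\nu,\nu)$
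\end{tabular}
\end{center}
In particular, for $d=4$ or $d=6$ and $N\geq3$, every background is locally symmetric and conformally flat.
\end{theorem}

\begin{proof}
We go through the solutions, postponing the null ones.

\emph{(C1), (H1), and (R1) with $c=0$.} Here \eqref{sym} gives $R(v,w)=[vu,wu]$. If $\det u\neq0$, we may take $u$ proportional to $1$ or to $\diag(1,-1)$. The line spanned by $u$ is then a flat factor, and its orthogonal complement has constant curvature $4\det u$. This gives $\RR\times S^{d-1}$ and $AdS_{d-1}\times\RR$.

\emph{(R2), (R3) and (C2).} Here $\beta(v)\beta(w)=-c^2v\tilde w$, with $c=0$ for (R2). So the curvature is the constant $-4c^2$.

\emph{(C3) with $f$ invertible.} We may take $f=c1$ with $c>0$, so that $R(v,w)=c^2(v\bar w-w\bar v)$. This is the curvature of a product of two surfaces. One is tangent to the real traceless matrices and has curvature $4c^2$. The other is tangent to $1$ and $i\epsilon$ and has curvature $-4c^2$.

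\emph{(H2) and (H3) with $p$ or $\tau$ invertible.} Take $p=a\epsilon$ and $\tau=a'\epsilon$, where $a'=0$ in (H2). Then $\beta(v)=(a+a')v\epsilon\otimes D$ for real symmetric $v$, and $\beta(x\epsilon)=(a'-a)x\otimes D$ for $x\in\operatorname{Im}\HH$. So the background is a product of a Lorentzian three-manifold of constant curvature $-4(a+a')^2$ and a Riemannian one of constant curvature $4(a-a')^2$.

\emph{Null solutions.} Let $t_1,t_2$ be the rows of $t\in S$. In the remaining symmetric cases, a Lorentz transformation gives
\[
\Phi(t)=\binom{Pt_1}0,\qquad T(t)=\binom0{Qt_2},
\]
for skew real-linear operators $P,Q$ on $\KK^N$. Put $\hat x=\left(\begin{smallmatrix}0&\bar x\\x&0\end{smallmatrix}\right)$ for $x\in\KK$. Then $\beta(e_{22})=0$, the $\beta(\hat x)$ commute with one another, and
\[
[\beta(e_{11}),\beta(\hat x)]\,t=\binom0{(2QxP-Q^2x-xP^2)t_1}.
\]
By \eqref{sym}, the background is a Cahen--Wallach space whose $\mu_i^2$ are the eigenvalues of the operator $x\mapsto2QxP-Q^2x-xP^2$ on $\KK$. If $T=0$, then $P^2$ is a negative scalar and we obtain $CW_d$. For (H3) with $p=aie_{11}$ and $\tau=a'ie_{22}$, the operator is $x\mapsto(a^2+a'^2)x+2aa'\,ixi$. This gives $CW(\mu,\mu,\nu,\nu)$ with $\mu=|a-a'|$ and $\nu=|a+a'|$.

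For (H4), take $m(v)=\frac12b(v\otimes1)=(v,(0,-v_{11}J))$, on which $\Lambda$ vanishes. Then $\pi m$ is given by the same formula as $\beta$ above, with $(P,Q)$ replaced by $(0,Q')$, where $Q't_2=Qt_2-t_2J$. The commutator above now lies in $\sh_0$, so $Q'^2$ is left multiplication by a quaternion. Since $Q'$ is skew and non-zero, that quaternion is a negative real number. The background is therefore $CW_6$.

\emph{(R1) with $c\neq0$.} Take
\[
m(v)=\tfrac1Nb(v\otimes1)=\big(v,\,(cv\epsilon,\,-\tfrac2N\langle v,u\rangle J)\big),
\]
so that $\pi m(v)=2c\,v\epsilon\otimes1+(vu-\tfrac2N\langle v,u\rangle)\otimes J$. Define $v\times w\in V$ by $(v\times w)\epsilon=[v\epsilon,w\epsilon]$. By \eqref{tors}, $[m(v),m(w)]=2c\,m(v\times w)+h$ with $h\in\fh$. Applying $\pi$ and comparing the terms without $J$ gives $\Lambda h=-[vu,wu]$. Equation \eqref{curv} now yields \eqref{W}. Modulo $\fr$, neither these brackets nor the isotropy algebra $\RR\epsilon u$ depend on $N$.

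All of these solutions integrate by Theorem~\ref{thm:def}. A complex structure $J\in\fr$ exists for every $N$ over $\CC$ and $\HH$, and exactly for even $N$ over $\RR$. This gives the stated dependence on $N$.
\end{proof}

\begin{remark}
The spaces $\mathcal W(u,c)$ are squashed geometries of the kind found for $N=2$ in \cite{dMF}. If $\det u\neq0$, then by \eqref{W} and O'Neill's formula they fibre over a surface of constant curvature $4\det u-16c^2$. They are Lorentzian Berger spheres if $\det u>4c^2$, the Heisenberg group if $\det u=4c^2$, and warpings of $AdS_3$ otherwise, including the null case $\det u=0$. The backgrounds of (H3) are Lie groups with bi-invariant metrics, and those with $p=0$ are the vacua of $(2,0)$ supergravity \cite{CFS}. In four dimensions, the theorem shows that none of the non-conformally-flat $N=2$ backgrounds of \cite{BIL} admits maximal supersymmetry with $N\geq3$.
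\end{remark}

\begin{remark}
For $\KK=\RR$, the assumption $N\geq5$ was needed beyond $N\geq3$ only when $G\neq0$, which forces $N$ to be even. Theorems~\ref{thm:def} and \ref{thm:geom} therefore also hold for $d=3$, $N=3$. Our results concern superalgebras and their backgrounds; we do not address which field theories realise them.
\end{remark}

\end{document}
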